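\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\pnu}{\partial_\nu}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}

\title[Dirichlet Perturbations in Every Dimension]{Serrin's Problem under Dirichlet Perturbations: Sharp Stability for Convex Domains in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $O(\Om)$ be the boundary oscillation of the solution of $-\Delta u=1$ in $\Om\subset\R^n$ with constant Neumann datum. Li, Xie and Yang proved that $O(\Om)$ controls linearly the distance of a planar convex domain from a disk, and that stability at fixed volume fails when $n\ge3$. We prove that every bounded convex domain, in every dimension $n\geq2$, satisfies
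\[
O(\Om)\ge c_n\,r_\Om\min\{R_\Om-r_\Om,\ r_\Om\},
\]
where $r_\Om$ and $R_\Om$ are the inradius and the circumradius. Thus linear Hausdorff stability holds in all dimensions, with no a priori geometric bound, once the Neumann datum is normalized instead of the volume. For $n\ge3$ the inequality is optimal, up to the constant, at every value of $R_\Om/r_\Om$. In particular, the global estimate $O(\Om)\ge c\,r_\Om(R_\Om-r_\Om)$ holds if and only if $n=2$. The proof allows the Neumann datum to be perturbed as well, and so also covers the classical stability problem. We further obtain sharp estimates for $L^p$ deficits. Without convexity, we prove linear stability under uniform sphere conditions, and we show that every smooth domain is a limit of uniformly Lipschitz domains with $O\to0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Serrin \cite{Serrin} and Weinberger \cite{Weinberger} proved that balls are the only bounded smooth domains on which the system
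\begin{equation}\label{eq:serrin}
-\Delta u=1\ \text{ in }\Om,\qquad u=0\ \text{ and }\ \pnu u=\text{const}\ \text{ on }\partial\Om
\end{equation}
is solvable. Figalli and Zhang \cite{FZ} extended this to rough domains. We use the following case of their theorem: \emph{if $\Om$ is a bounded connected Lipschitz domain and \eqref{eq:serrin} has a weak solution in $H^1_0(\Om)$, then $\Om$ is a ball.}

We study the stability of this result when the Dirichlet condition is relaxed. Let $n\ge2$, let $\Om\subset\R^n$ be a bounded connected Lipschitz domain with perimeter $P(\Om)$, and let $u_\Om$ be its Neumann torsion function:
\begin{equation}\label{eq:neumann}
-\Delta u_\Om=1\ \text{ in }\Om,\qquad \pnu u_\Om=-\frac{|\Om|}{P(\Om)}\ \text{ on }\partial\Om .
\end{equation}
It is unique up to a constant and continuous on $\overline\Om$. Put
\[
O(\Om):=\osc_{\partial\Om}u_\Om ,
\]
and write $r_\Om$, $R_\Om$ for the inradius and circumradius. Li, Xie and Yang \cite{LXY23} asked whether $O(\Om)\to0$ forces $\Om$ to approach a ball, and showed that flat boxes of fixed volume are counterexamples for $n\ge3$. In \cite[Theorem 1.3]{LXY26} they proved that convex domains $\Om\subset\R^2$ with $|\Om|=\pi$ and small $O(\Om)$ satisfy
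\begin{equation}\label{eq:planar}
R_\Om-r_\Om+\inf_z d_H(\Om,B_1(z))\le C\,O(\Om),
\end{equation}
and that large thin annuli violate this estimate.

For boxes, $O(\Om)$ is comparable to $r_\Om R_\Om$. They are therefore compatible with the scale-invariant inequality
\begin{equation}\label{eq:global}
O(\Om)\ge c_n\,r_\Om(R_\Om-r_\Om)\qquad\text{for all bounded convex }\Om\subset\R^n,
\end{equation}
which for $n=2$ implies \eqref{eq:planar}. This is the natural candidate for a theorem in all dimensions. We show that it is false for $n\ge3$ and find its optimal replacement. We begin with the negative results.

\begin{theorem}\label{thm:instability}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $n\ge3$, there are bounded convex domains $\Om_j\subset\R^n$ with
\[
r_{\Om_j}=1,\qquad R_{\Om_j}\to\infty,\qquad \sup_jO(\Om_j)<\infty .
\]
\item If $n\ge2$, every bounded connected smooth domain $\Om\subset\R^n$ is the Hausdorff limit of uniformly Lipschitz domains $\Om_j$, homeomorphic to $\Om$, with $O(\Om_j)\to0$.
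\end{enumerate}
\end{theorem}

By (ii), convexity cannot be replaced by topological assumptions or by uniform Lipschitz bounds.

Our positive results allow both boundary conditions to be perturbed. Let $\Om$ be bounded and convex. We call $u\in H^1(\Om)$ \emph{admissible} if $-\Delta u=1$ and its weak normal derivative lies in $L^\infty(\partial\Om)$. With essential oscillations, set
\[
\cE(u):=\osc_{\partial\Om}u+r_\Om\,\osc_{\partial\Om}\pnu u,\qquad\text{so that}\qquad \cE(u_\Om)=O(\Om).
\]
We normalize by $P(\Om)=n|\Om|$, which says that the Neumann datum in \eqref{eq:neumann} is that of the unit ball. This can always be achieved by a dilation.

\begin{theorem}\label{thm:qualitative}
Let $\Om_j\subset\R^n$ be bounded convex domains with $P(\Om_j)=n|\Om_j|$. If $\cE(u_j)\to0$ for some admissible functions $u_j$ on $\Om_j$, then $\inf_z d_H(\Om_j,B_1(z))\to0$.
\end{theorem}

The difficulty is that limits of long domains can solve Serrin's problem exactly, as the cylinders $B^k_{k/n}\times\R^{n-k}$ do. We therefore take the limit at an endpoint of a diameter. A flux estimate shows that the domains do not collapse there, and a Liouville theorem excludes the resulting half-infinite domain. The next theorem is the main result.

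\begin{theorem}\label{thm:main}
For every $n\ge2$ there are $c_n,C_n,\delta_n>0$ such that every bounded convex domain $\Om\subset\R^n$ and every admissible $u$ satisfy
\begin{equation}\label{eq:main}
\cE(u)\ge c_n\,r_\Om\min\{R_\Om-r_\Om,\ r_\Om\}.
\end{equation}
If moreover $P(\Om)=n|\Om|$ and $\cE(u)\le\delta_n$, then
\begin{equation}\label{eq:main-normalized}
R_\Om-r_\Om+\inf_{z\in\R^n}d_H(\Om,B_1(z))\le C_n\,\cE(u).
\end{equation}
In particular, both statements hold with $O(\Om)$ in place of $\cE(u)$.
\end{theorem}

The constants come from compactness and are not explicit. Apart from their values, the result cannot be improved. To state this, define
\[
\Theta_n(t):=\inf\{O(\Om):\ \Om\subset\R^n\text{ convex},\ r_\Om=1,\ R_\Om=1+t\}.
\]

\begin{theorem}\label{thm:profile}
For all $t>0$, with implied constants depending only on $n$,
\[
\Theta_2(t)\asymp t,\qquad\qquad \Theta_n(t)\asymp\min\{t,1\}\quad(n\ge3).
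\]
\end{theorem}

The planar lower bound for large $t$ is due to Li, Xie and Yang \cite[Lemma 3.1]{LXY26}, and it is the only result of that paper which we use.

Theorem \ref{thm:main} also explains the fixed-volume problem of \cite{LXY23}. If $\Om$ is convex and $|\Om|=|B_1|$, then $r_\Om\le1\le R_\Om$, and \eqref{eq:main} gives
\[
\text{either}\qquad R_\Om-r_\Om\le C\,O(\Om)\qquad\text{or}\qquad r_\Om\le C\,O(\Om)^{1/2}.
\]
So collapse is the only way in which stability can fail. After rescaling, the domains of Theorem \ref{thm:instability}(i) collapse at exactly this rate.

We next weaken the deficit. For $1\le p<\infty$ let
\[
A_p(\Om):=\inf_{b\in\R}\Big(\frac1{P(\Om)}\int_{\partial\Om}|u_\Om-b|^p\,d\sigma\Big)^{1/p}.
\]
Throughout, $B$ is the unit ball centered at the origin and $S=\partial B$.

\begin{theorem}\label{thm:average}
Let $n\ge2$, $1\le p<\infty$ and $M\ge1$. Let $\Om\subset\R^n$ be convex, with $P(\Om)=n|\Om|$, $R_\Om\le M$ and barycenter at the origin, and let $1+\phi$ be its radial function. Then, with $C=C(n,p,M)$,
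\begin{equation}\label{eq:average}
\|\phi\|_{L^p(S)}\le C A_p(\Om),\qquad R_\Om-r_\Om\le C A_p(\Om)^{\frac{2p}{2p+n-1}} .
\end{equation}
Conversely, $A_p(\Om)\le C\|\phi\|_{L^p(S)}$ if $\|\phi\|_{L^\infty}$ is small. The exponent in \eqref{eq:average} is optimal. For $n\ge3$ the bound on $R_\Om$ cannot be dropped.
\end{theorem}

The one-sided deficit $A(\Om)=P(\Om)^{-1}\int_{\partial\Om}(u_\Om-\min_{\partial\Om}u_\Om)\,d\sigma$ of \cite{LXY26} dominates $A_1(\Om)$. Under the hypotheses of Theorem \ref{thm:average} we thus get $|\Om\triangle B|\le CA(\Om)$ and $R_\Om-r_\Om\le CA(\Om)^{2/(n+1)}$. For $n=2$ the latter is the exponent $2/3$ of \cite[Theorem 1.4]{LXY26}, where no bound on $R_\Om$ is needed. For $n\ge3$ we do not decide whether this exponent, or the bound on $R_\Om$, is necessary for $A$ itself.

\medskip\noindent\textbf{Comparison with Neumann-data stability}

The Dirichlet torsion function $u$ of a convex domain is admissible, so \eqref{eq:main} gives
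\[
\min\{R_\Om-r_\Om,\ r_\Om\}\le C_n\osc_{\partial\Om}\pnu u .
\]
For this classical problem, H\"older rates were obtained in \cite{BNST}. Magnanini and Poggesi \cite{MP} control the radius gap by the weaker $L^2$ deviation of $\pnu u$. Their rate is linear only for $n=2$, and their constants depend on the diameter and on touching-ball radii. For regular domains, linear estimates are known for the symmetric difference \cite{Feldman}, in terms of the Lipschitz seminorm of $\pnu u$ \cite{CMV}, and locally in H\"older norms \cite{GO}. The inequality above is linear in the uniform deviation, and its constant depends only on $n$.

\medskip\noindent\textbf{Relation with the reverse Serrin problem}

Magnanini, Molinarolo and Poggesi \cite[Theorem 1.1]{MMP} studied \eqref{eq:neumann} on $C^2$ domains that need not be convex. They bound the gap between concentric inner and outer balls by
\[
C\,\psi\big(O(\Om)+\|\nabla_{\partial\Om}u_\Om\|_{L^\infty}\big),
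\]
where, for small $t$, $\psi(t)$ equals $t$, $t\log(1/t)$ and $t^{2/(n-1)}$ for $n=2$, $n=3$ and $n\ge4$ respectively. Their constant is explicit and depends on the diameter and on touching-ball radii. In the same class, at the price of a non-explicit constant, we remove the gradient term and obtain the linear rate in all dimensions.

\begin{theorem}\label{thm:regular}
Let $\Om\subset\R^n$ be a connected $C^2$ domain of diameter at most $d_0$, satisfying the interior and exterior sphere conditions with radius $r_0$. Then there are concentric balls $B_{\rho_i}(z)\subset\Om\subset B_{\rho_e}(z)$ with $\rho_e-\rho_i\le C(n,r_0,d_0)\,O(\Om)$.
\end{theorem}

We use neither the integral identity of \cite{MMP} nor the planar tangential-gradient estimate of \cite{LXY26}. The scheme of compactness followed by rough-domain rigidity is that of \cite{LXY26}. The linear rate comes from linearizing at the ball, in the nearly spherical setting of Fuglede \cite{Fuglede}. A one-sided interpolation inequality makes the quadratic error negligible without any smoothness.

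\section{High-dimensional and non-convex counterexamples}

For $m\ge2$ and $t>0$, let $K_t^m\subset\R^m$ be the interior of the convex hull of the closed unit ball and the two points $\pm(1+t)e_1$. Its boundary consists of a spherical zone and two cones tangent to the unit sphere, so $y\cdot\nu=1$ almost everywhere on it. Hence $K=K_t^m$ satisfies
\begin{equation}\label{eq:cap}
P(K)=m|K|,\quad u_K=-\frac{|y|^2}{2m},\quad r_K=1,\quad R_K=1+t,\quad O(K)=\frac{t(2+t)}{2m}.
\end{equation}

In a long cylinder over $K$ with flat ends, the flux leaving through the ends has to travel along the axis, which creates an oscillation proportional to the length. But cutting off a tip of $K$ increases its ratio of volume to perimeter. This is the reason why convex sets with corners are not their own Cheeger sets; see \cite{KL}. A suitable bevel can therefore supply the flux of each end locally.

\begin{proposition}[Bevelled cylinders]\label{prop:bevel}
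Let $n\ge3$, $m=n-1$, $t>0$ and $K=K_t^m$. There is $\lambda>0$ such that the convex domains
\[
\Om_L=\{(y,s)\in K\times\R:\ |s|+\lambda(y_1-1)_+<L\},\qquad L\ge\lambda t+2,
\]
satisfy $P(\Om_L)=m|\Om_L|$, $r_{\Om_L}=1$ and $\sup_LO(\Om_L)<\infty$. Moreover, for $1\le p<\infty$,
\begin{equation}\label{eq:bevel-average}
\limsup_{L\to\infty}A_p(\Om_L)\le\frac{t(2+t)}{2m}.
\end{equation}
\end{proposition}

\begin{proof}
Since $B\subset\Om_L\subset\{|y_2|<1\}$, the inradius is $1$. Put $g=(y,0)\cdot\nu-1$ on $\partial\Om_L$. This function vanishes on the lateral boundary. The rest of the boundary consists of two congruent ends, which are graphs over $K$. With $E=K\cap\{y_1>1\}$, the integral of $g$ over one end is
\[
-|K\setminus E|+\int_E\big(\lambda y_1-\sqrt{1+\lambda^2}\big)\,dy .
\]
This equals $-|K|$ at $\lambda=0$ and is at least $\lambda\int_E(y_1-1)\,dy-|K|$. So it vanishes for some $\lambda>0$, which we fix. The divergence theorem for the field $(y,0)$ now gives $m|\Om_L|=P(\Om_L)$. Consequently
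\[
u_{\Om_L}=-\frac{|y|^2}{2m}+h,\qquad \Delta h=0,\qquad \pnu h=\frac gm .
\]

By uniqueness $h$ is even in $s$. Translate the lower half of $\Om_L$ to
\[
U_L=\{(y,s):\ y\in K,\ \lambda(y_1-1)_+<s<L\},
\]
and put $\ell=\lambda t$. Then
\begin{equation}\label{eq:bevel-weak}
\int_{U_L}\nabla h\cdot\nabla\zeta=\frac1m\int_\Gamma g\,\zeta\,d\sigma\qquad(\zeta\in H^1(U_L)),
\end{equation}
where the end $\Gamma\subset\{s\le\ell\}$ and the bounded function $g|_\Gamma$ do not depend on $L$. The constants below are also independent of $L$.

Normalize $h$ to have mean zero on $U_{\ell+2}$. Taking $\zeta=h$, and using the trace and Poincar\'e inequalities on $U_{\ell+2}$, we get
\[
\|\nabla h\|_{L^2(U_L)}+\|h\|_{L^2(U_{\ell+2})}\le C .
\]
The local boundedness estimate for the Neumann problem on a Lipschitz domain (see \cite{Nittka}) gives $|h|\le C_0$ on $U_{\ell+1}$. The test functions $(\pm h-C_0)_+$ vanish on $\Gamma$, so \eqref{eq:bevel-weak} shows that they vanish identically. Thus $|h|\le C_0$ on $\Om_L$, and $O(\Om_L)$ is bounded.

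Next take in \eqref{eq:bevel-weak} functions $\zeta=\zeta(s)$ that are constant for $s\le\ell$. Since $\int_\Gamma g=0$, the mean of $h(\cdot,s)$ over $K$ is a constant $b_L$ for $\ell<s<L$. The trace and Poincar\'e inequalities on $K$ give
\[
\int_{\partial K\times(\ell,L)}|h-b_L|^2\,d\sigma\le C\int_{U_L}|\nabla h|^2\le C .
\]
The remaining part of $\partial\Om_L$ over the lower half has bounded area, $h-b_L$ is bounded, and $P(\Om_L)\to\infty$. Hence the mean of $|h-b_L|^p$ over $\partial\Om_L$ tends to zero. Since $1\le|y|\le1+t$ on the lateral boundary, \eqref{eq:bevel-average} follows.
\end{proof}

This proves Theorem \ref{thm:instability}(i). For part (ii), and for later use, we need a continuity lemma.

\begin{lemma}\label{lem:continuity}
Let $\Om$ be a bounded connected Lipschitz domain, and let $\Phi_j$ be uniformly bi-Lipschitz homeomorphisms of $\R^n$ converging locally uniformly to the identity. Suppose that the domains $\Om_j=\Phi_j(\Om)$ are Lipschitz and that their surface measures converge weakly to $\theta\,d\sigma|_{\partial\Om}$, with $\theta\in L^\infty(\partial\Om)$. Then, modulo constants, $u_{\Om_j}\circ\Phi_j$ converges uniformly on $\overline\Om$ to the solution of
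\[
-\Delta u=1\ \text{ in }\Om,\qquad \pnu u=-\frac{|\Om|\,\theta}{\int_{\partial\Om}\theta\,d\sigma}\ \text{ on }\partial\Om .
\]
\end{lemma}

\begin{proof}
The functions $u_{\Om_j}\circ\Phi_j$ solve conormal problems on $\Om$ with uniformly elliptic bounded coefficients and uniformly bounded data. Normalize them to have mean zero. The energy estimate and the De Giorgi--Nash--Moser estimate up to the boundary \cite{Nittka} bound them in $H^1(\Om)\cap C^{0,\alpha}(\overline\Om)$ for some $\alpha>0$. So a subsequence converges uniformly to some $u\in H^1(\Om)$.

Each compact subset of $\Om$ eventually lies in $\Om_j$, and $\nabla u_{\Om_j}\to\nabla u$ on it by interior estimates. Also $|\Om_j\triangle\Om|\to0$. Hence $\chi_{\Om_j}\nabla u_{\Om_j}\rightharpoonup\chi_\Om\nabla u$ in $L^2(\R^n)$, and we may pass to the limit in the weak form of \eqref{eq:neumann}, with test functions in $C_c^\infty(\R^n)$. The limit is unique up to a constant.
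\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:instability}\textup{(ii)}]
Let $u$ solve $-\Delta u=1$ in $\Om$ with $u=0$ on $\partial\Om$. By Hopf's lemma, $c:=\frac12\min_{\partial\Om}|\nabla u|>0$. On $\partial\Om$ put $\theta=|\nabla u|/c\ge2$. Choose finite sets $N_j\subset\partial\Om$ that are $1/j$-dense for the intrinsic distance, and set
\[
f_j=\sqrt{\theta^2-1}\ \dist_{\partial\Om}(\cdot,N_j).
\]
Then $f_j\to0$ uniformly, and $\sqrt{1+|\nabla f_j|^2}\to\theta$ in $L^\infty(\partial\Om)$.

Let $\chi$ be a cutoff function with small support and $\chi(0)=1$. Define
\[
\Phi_j(x+s\nu(x))=x+\big(s+\chi(s)f_j(x)\big)\nu(x)\qquad(x\in\partial\Om)
\]
in a tubular neighborhood of $\partial\Om$, and let $\Phi_j$ be the identity elsewhere. For large $j$ these maps are uniformly bi-Lipschitz, and $\partial\Om_j=\Phi_j(\partial\Om)$ is the normal graph of $f_j$. Its area element converges uniformly to $\theta$. Since $\int_{\partial\Om}\theta\,d\sigma=|\Om|/c$, the limiting Neumann datum in Lemma \ref{lem:continuity} is $-c\theta=\pnu u$. Thus $O(\Om_j)\to\osc_{\partial\Om}u=0$.
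\end{proof}

\section{Small boundary oscillation excludes collapse and half-infinite limits}

Every bounded convex domain satisfies
\begin{equation}\label{eq:inradius}
\frac{r_\Om}{n}\le\frac{|\Om|}{P(\Om)}\le r_\Om .
\end{equation}
The first inequality follows from $n|\Om|=\int_{\partial\Om}(x-x_0)\cdot\nu$, with $x_0$ an incenter. The second follows by integrating the perimeters of the inner parallel sets.

Suppose that $P(\Om)=n|\Om|$, so that $1/n\le r_\Om\le1$, and let $u$ be admissible. Put $v=-nu+\text{const}$, with the constant chosen so that the essential supremum of $v$ on $\partial\Om$ is zero. The mean of $\pnu v$ is $1$. Writing $\pnu v=1+\gamma$ and $\eps=n^2\cE(u)$, we have
\begin{equation}\label{eq:v-data}
-\eps\le v\le0,\qquad|\gamma|\le\eps\qquad\text{a.e. on }\partial\Om,
\end{equation}
and
\begin{equation}\label{eq:v-weak}
\int_\Om\nabla v\cdot\nabla\zeta+n\int_\Om\zeta=\int_{\partial\Om}(1+\gamma)\zeta\,d\sigma\qquad(\zeta\in H^1(\Om)).
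\end{equation}
Let $\tau\in H^1_0(\Om)$ solve $\Delta\tau=n$, and extend it by zero.

\begin{lemma}\label{lem:noncollapse}
Assume $\eps\le1/2$. With positive constants depending only on $n$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $-n/2\le\tau\le0$, $|\nabla\tau|\le C$ and $\tau-\eps\le v\le\tau$ in $\Om$;
\item $\int_\Om|\nabla v|^2\zeta^2\le C\int_\Om(\zeta^2+|\nabla\zeta|^2)$ for all $\zeta\in C_c^\infty(\R^n)$;
\item for every $x_0\in\partial\Om$, the set $\Om\cap B_1(x_0)$ contains a ball of radius $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $d=\dist(\cdot,\partial\Om)$ is concave in $\Om$, with $|\nabla d|=1$ a.e.\ and $d\le r_\Om\le1$. Hence $\Delta(d-d^2/2)=(1-d)\Delta d-1\le-1$ in distributions, and the maximum principle gives $0\le-\tau\le n(d-d^2/2)$. The interior gradient estimate on $B_{d(x)}(x)$ then bounds $|\nabla\tau(x)|$. The last assertion is the maximum principle for the harmonic function $v-\tau$.

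(ii) Test \eqref{eq:v-weak} with $v\zeta^2$. The boundary term is nonpositive by \eqref{eq:v-data}, and $|v|\le C$ by (i). Young's inequality gives the claim.

(iii) Let $E=\Om\cap B_1(x_0)$. Test \eqref{eq:v-weak} with $\zeta^2$, where $\zeta$ is a standard cutoff equal to $1$ on $B_1(x_0)$ and supported in $B_2(x_0)$. By (ii),
\[
\tfrac12\,\mathcal H^{n-1}\big(\partial\Om\cap\overline{B_1(x_0)}\big)\le C\,|\Om\cap B_2(x_0)|\le2^nC\,|E| .
\]
The last step holds because $\Om$ is star-shaped about $x_0$. For the same reason $E$ contains the cone with vertex $x_0$ over $\Om\cap\partial B_1(x_0)$, so $\mathcal H^{n-1}(\Om\cap\partial B_1(x_0))\le n|E|$. Thus $P(E)\le C|E|$, and \eqref{eq:inradius} applied to $E$ gives $r_E\ge1/C$.
\end{proof}

The next proposition is the Liouville theorem. For smooth domains, related results are known for epigraphs (see \cite{BF} and its references) and for stable solutions \cite{EK}. Our limit domains are not known beforehand to be smooth, so we give a direct proof. It combines Weinberger's $P$-function with a Pohozaev-type balancing identity. Averaging over large regions is used in a similar spirit in \cite{EK}.

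\begin{proposition}\label{prop:liouville}
Let $\Om\subset\{x_1>0\}$ be a nonempty open convex set with $\Om+te_1\subset\Om$ for all $t>0$. There is no bounded Lipschitz function $w\le0$ on $\R^n$ that vanishes outside $\Om$ and satisfies
\begin{equation}\label{eq:limit}
\int_\Om\nabla w\cdot\nabla\zeta+n\int_\Om\zeta=\int_{\partial\Om}\zeta\,d\sigma\qquad(\zeta\in C_c^\infty(\R^n)).
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $w$ exists. Then $\Delta w=n$ in $\Om$.

\emph{Step 1: boundary values.} On a bounded convex domain, an $H_0^1$ function with Laplacian in $L^2$ belongs to $H^2$ \cite[Theorem 3.2.1.2]{Grisvard}. Applying this to $\zeta w$ on $\Om\cap B_R$, where $\zeta\in C_c^\infty(B_R)$, we see that $w$ is $H^2$ on bounded parts of $\Om$. So $\nabla w$ has a trace. Its tangential part vanishes because $w=0$ on $\partial\Om$, and its normal part is $1$ by \eqref{eq:limit} and Green's formula. Thus $\nabla w=\nu$ a.e.\ on $\partial\Om$.

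\emph{Step 2: two applications of the maximum principle.} Let $g$ be bounded and subharmonic in $\Om$, of class $H^1$ on bounded parts of $\Om$, with nonpositive trace. Then $g\le0$. Indeed, the zero extension $f$ of $g_+$ is subharmonic in $\R^n$, as one sees by testing with $\zeta\min\{f/\delta,1\}$ and letting $\delta\to0$. It vanishes on a half-space, so the mean value inequality on large balls gives $f\le\frac12\sup f$. Hence $f=0$.

We apply this first to $w(\cdot+te_1)-w$, which is harmonic in $\Om$ and nonpositive on $\partial\Om$. We apply it next to $\cP-\frac12$, where $\cP=\frac12|\nabla w|^2-w$ satisfies $\Delta\cP=|D^2w|^2-n\ge0$ and has trace $\frac12$. The conclusions are
\begin{equation}\label{eq:signs}
\partial_1w\le0,\qquad\cP\le\tfrac12\qquad\text{in }\Om .
\end{equation}

\emph{Step 3: averaging.} The matrix field
\[
T=\nabla w\otimes\nabla w-\Big(\frac12|\nabla w|^2+nw+\frac12\Big)I
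\]
is bounded, of class $H^1$ on bounded parts of $\Om$, and divergence free. By Step 1, $T\nu=0$ on $\partial\Om$. Hence
\begin{equation}\label{eq:balance}
\int_\Om Te_1\cdot\nabla\zeta=0
\end{equation}
for compactly supported Lipschitz $\zeta$. Write $x=(x_1,x')$ and, for $N\geq1$, put
\[
\zeta=e^{-(x_1+|x'|)/N},\qquad\langle f\rangle=\frac{\int_\Om f\zeta}{\int_\Om\zeta}.
\]
Since $\zeta$ decays exponentially in $\Om$, it may be used in \eqref{eq:balance} and in the integrations by parts below. Note that $\partial_1\zeta=-\zeta/N$ and $|\nabla_{x'}\zeta|=\zeta/N$.

By \eqref{eq:signs},
\[
\int_\Om|\partial_1w|\,\zeta=\int_\Om w\,\partial_1\zeta=\frac1N\int_\Om|w|\,\zeta,
\]
so $\langle|\partial_1w|\rangle\to0$ as $N\to\infty$. Since $T_{1i}=\partial_1w\,\partial_iw$ for $i\ge2$, identity \eqref{eq:balance} gives $|\langle T_{11}\rangle|\le C\langle|\partial_1w|\rangle\to0$. Also $\langle(\partial_1w)^2\rangle\to0$. Therefore
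\[
\langle|\nabla w|^2\rangle+2n\langle w\rangle+1\to0 .
\]
On the other hand, multiplying $\Delta w=n$ by $w\zeta$ gives
\[
\langle|\nabla w|^2\rangle+n\langle w\rangle\to0 .
\]
It follows that $\langle w\rangle\to-1/n$ and $\langle|\nabla w|^2\rangle\to1$. Thus $\langle\cP\rangle\to\frac12+\frac1n$, contradicting \eqref{eq:signs}.
\end{proof}

\section{Qualitative stability: proof of Theorem \ref{thm:qualitative}}

\begin{proof}[Proof of Theorem \ref{thm:qualitative}]
It suffices to show that every subsequence has a further subsequence converging, after rigid motions, to a unit ball. Define $v_j,\gamma_j,\tau_j,\eps_j$ as in the preceding section, so that $\eps_j\to0$. Let $L_j=\diam\Om_j$, and move $\Om_j$ so that $0$ and $L_je_1$ are the endpoints of a diameter. Then $\Om_j\subset\{x_1>0\}$.

By Lemma \ref{lem:noncollapse}(iii), $\Om_j\cap B$ contains a ball of fixed radius. By Blaschke's selection theorem, a subsequence of $\overline{\Om_j}$ converges locally in the Hausdorff sense to the closure of a nonempty open convex set $\Om\subset\{x_1>0\}$. Then $\chi_{\Om_j}\to\chi_\Om$ in $L^1_{\rm loc}$, and the surface measures converge weakly on bounded sets \cite[Section 4.2]{Schneider}.

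By Lemma \ref{lem:noncollapse}(i), we may assume that $\tau_j$ converges locally uniformly to a bounded Lipschitz function $w\le0$, which vanishes outside $\Om$. On compact subsets of $\Om$ we have $v_j\to w$ uniformly, and hence $\nabla v_j\to\nabla w$. Together with Lemma \ref{lem:noncollapse}(ii), this gives $\chi_{\Om_j}\nabla v_j\rightharpoonup\chi_\Om\nabla w$ in $L^2_{\rm loc}(\R^n)$. Passing to the limit in \eqref{eq:v-weak}, we obtain \eqref{eq:limit}.

If $L_j\to\infty$ along a subsequence, then $\overline\Om$ contains the ray $\{te_1:t\ge0\}$. By convexity $\Om+te_1\subset\Om$ for all $t>0$, which contradicts Proposition \ref{prop:liouville}. So $L_j$ is bounded, and $\Om_j\to\Om$ in the Hausdorff distance. Now $-w/n$ is a weak solution of \eqref{eq:serrin}, and $\Om$ is a ball by the theorem of Figalli and Zhang. Its radius is $1$ because $P(\Om)=n|\Om|$.
\end{proof}

\section{Sharp stability: proofs of Theorems \ref{thm:main}, \ref{thm:profile} and \ref{thm:regular}}

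In this section $\|\cdot\|_p$ is the norm of $L^p(S)$. We say that a Lipschitz function $\phi$ on $S$ is \emph{$\Lambda$-semiconcave} if $\phi''\le\Lambda$ in distributions along every great circle parametrized by arclength.

If $\Om$ is convex with radial function $\varrho=1+\phi$ and $\|\phi\|_\infty\le\frac12$, then $\phi$ is $66$-semiconcave. Indeed, $f=1/\varrho$ is the restriction to $S$ of the gauge of $\Om$. Along great circles it satisfies $f''\ge-f$, $f\ge\frac12$ and $|f'|\le2$. Therefore
\[
\varrho''=-\frac{f''}{f^2}+\frac{2f'^2}{f^3}\le66 .
\]

We need a one-sided form of the Landau--Kolmogorov inequality. The case $p=\infty$ is classical.

\begin{lemma}\label{lem:interpolation}
If $\phi$ is $\Lambda$-semiconcave and $1\le p\le\infty$, then $\|\nabla\phi\|_{2p}^2\le C(n,p)\,\Lambda\,\|\phi\|_p$.
\end{lemma}

\begin{proof}
First consider one great circle. By mollification we may assume that $\phi$ is a smooth periodic function with $\phi''\le\Lambda$. Let $I=(a,b)$ be a component of $\{\phi'>0\}$, and put $D=\phi(b)-\phi(a)$. Since $\phi'(a)=0$ and $(\phi'^2)'\le2\Lambda\phi'$ on $I$, we have $\phi'^2\le2\Lambda D$ on $I$. In particular $\phi'^2\le4\Lambda\|\phi\|_\infty$. For $p<\infty$ we get
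\[
\int_I\phi'^{\,2p}\le(2\Lambda D)^{p-\frac12}D,\qquad
\int_I|\phi|^p\ge\frac{1}{\sqrt{2\Lambda D}}\int_I|\phi|^p\phi'\ge\frac{D^{p+1}}{2^p(p+1)\sqrt{2\Lambda D}} .
\]
Hence $\int_I|\phi'|^{2p}\le(p+1)(4\Lambda)^p\int_I|\phi|^p$. The components of $\{\phi'<0\}$ are treated by reversing the orientation. Summing over all components proves the inequality on the circle, and this settles the case $p=\infty$.

For $p<\infty$, average over all great circles. This gives the claim, because the mean of $|\nabla\phi\cdot e|^{2p}$ over unit tangent vectors $e$ is a fixed positive multiple of $|\nabla\phi|^{2p}$.
\end{proof}

The following local estimate does not require convexity.

\begin{proposition}\label{prop:local}
Let $1\le p\le\infty$ and $\Lambda>0$. There are $\eta_0,C>0$, depending only on $n,p,\Lambda$, with the following property. Let $\Om$ be star-shaped about the origin, with barycenter at the origin and radial function $1+\phi$, where $\phi$ is $\Lambda$-semiconcave and $\|\phi\|_\infty\le\eta_0$. Let $v\in H^1(\Om)$ satisfy $\Delta v=n$ and $\pnu v=1+\gamma$ with $\gamma\in L^\infty(\partial\Om)$. Then
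\begin{align}
\|\phi\|_p&\le C\Big(\inf_{b\in\R}\|v-b\|_{L^p(\partial\Om)}+\|\gamma\|_{L^p(\partial\Om)}\Big),\label{eq:local}\\
\inf_{b\in\R}\|v-b\|_{L^p(\partial\Om)}&\le C\big(\|\phi\|_p+\|\gamma\|_{L^p(\partial\Om)}\big).\label{eq:local-converse}
\end{align}
\end{proposition}

\begin{proof}
\emph{Step 1: transfer to the ball.} Let $\varrho=1+\phi$ and $\Phi(y)=\varrho(y/|y|)\,y$, so that $\Phi(B)=\Om$. By Lemma \ref{lem:interpolation},
\[
|D\Phi-I|\le C\|\phi\|_\infty^{1/2}.
\]
We use $\Phi$ to regard the boundary values of $v$ and $\gamma$ as functions on $S$. The area element of $\partial\Om$ is $J=\varrho^{n-2}\sqrt{\varrho^2+|\nabla\phi|^2}$, and $(x\cdot\nu)J=\varrho^n$. For small $\eta_0$ we have $\frac12\le J\le2$, so the $L^p$ norms on $S$ and on $\partial\Om$ are comparable.

The function $h=v-|x|^2/2$ is harmonic, with $\pnu h=1+\gamma-x\cdot\nu$. Therefore $k=h\circ\Phi$ satisfies
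\begin{equation}\label{eq:k-weak}
\int_Ba\nabla k\cdot\nabla\zeta=\int_SG\,\zeta\qquad(\zeta\in H^1(B)),
\end{equation}
where $a=(\det D\Phi)(D\Phi)^{-1}(D\Phi)^{-T}$ and $G=(1+\gamma)J-\varrho^n$. We have
\begin{equation}\label{eq:errors}
|a-I|\le C\|\phi\|_\infty^{1/2},\qquad|G+\phi|\le C\big(|\gamma|+\phi^2+|\nabla\phi|^2\big),
\end{equation}
and
\begin{equation}\label{eq:k-trace}
k=v-\tfrac12-\phi-\tfrac12\phi^2\qquad\text{on }S .
\end{equation}

\emph{Step 2: an estimate for $k$.} Let $q=p$ if $1<p<\infty$, let $q=2n$ if $p=\infty$, and let $q=2n/(2n-1)$ if $p=1$. In each case the trace map $W^{1,q}(B)\to L^p(S)$ is compact, and the trace map $W^{1,q'}(B)\to L^{p'}(S)$ is bounded. For $p=\infty$ the traces of $W^{1,q}$ functions are continuous.

The Neumann Laplacian is an isomorphism from $W^{1,q}(B)/\R$ onto the dual of $W^{1,q'}(B)/\R$; see for instance \cite{GS}. By a Neumann series, the same holds for the operator in \eqref{eq:k-weak} when $\eta_0$ is small, with a uniform bound for the inverse. The resulting $W^{1,q}$ solution agrees with $k$ modulo constants, by uniqueness in $W^{1,\min\{q,2\}}$. Let $\bar k$ be the mean of $k$ over $B$. Using \eqref{eq:errors} and Lemma \ref{lem:interpolation}, we obtain
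\begin{equation}\label{eq:k-estimate}
\|k-\bar k\|_{W^{1,q}(B)}\le C\|G\|_p\le C(\|\phi\|_p+\|\gamma\|_p).
\end{equation}
With \eqref{eq:k-trace}, this proves \eqref{eq:local-converse}.

\emph{Step 3: compactness.} If \eqref{eq:local} fails for every choice of $\eta_0$ and $C$, there is a sequence with
\[
\|\phi_j\|_\infty\to0,\qquad\mu_j:=\|\phi_j\|_p>0,\qquad\inf_b\|v_j-b\|_p+\|\gamma_j\|_p=o(\mu_j).
\]
By \eqref{eq:k-estimate}, a subsequence of $H_j=(k_j-\bar k_j)/\mu_j$ converges to some $H$, weakly in $W^{1,q}(B)$ and strongly in $L^p(S)$. By \eqref{eq:k-trace}, $\phi_j/\mu_j+H_j$ differs from a constant by $o(1)$ in $L^p(S)$. These constants are bounded. So, along a further subsequence,
\begin{equation}\label{eq:psi}
\phi_j/\mu_j\to\psi\ \text{ in }L^p(S),\qquad\psi=\text{const}-H|_S,\qquad\|\psi\|_p=1 .
\end{equation}

\emph{Step 4: the quadratic error is negligible.} Let $\chi\in C^\infty(S)$. For large $j$ the function $\phi_j-\mu_j\chi$ is $(\Lambda+1)$-semiconcave, so Lemma \ref{lem:interpolation} gives
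\[
\mu_j^{-1/2}\|\nabla\phi_j\|_{2p}\le C\|\phi_j/\mu_j-\chi\|_p^{1/2}+\mu_j^{1/2}\|\nabla\chi\|_{2p}.
\]
Let $j\to\infty$, and then let $\chi\to\psi$ in $L^p(S)$. This is possible also for $p=\infty$, since $\psi$ is then continuous. We find $\|\nabla\phi_j\|_{2p}^2=o(\mu_j)$. By \eqref{eq:errors}, $G_j/\mu_j\to-\psi$ in $L^p(S)$.

\emph{Step 5: the linearized problem.} Divide \eqref{eq:k-weak} by $\mu_j$, take for $\zeta$ a homogeneous harmonic polynomial $Y$ of degree $l$, and pass to the limit:
\[
l\int_SHY=\int_B\nabla H\cdot\nabla Y=-\int_S\psi Y .
\]
For $l=0$ this says that $\int_S\psi=0$. For $l\ge1$, by \eqref{eq:psi} it becomes $(l-1)\int_S\psi Y=0$. Finally, the barycenter condition reads $\int_S(1+\phi_j(\omega))^{n+1}\omega\,d\omega=0$. It implies
\[
\Big|\int_S\phi_j(\omega)\,\omega\,d\omega\Big|\le C\|\phi_j\|_\infty\|\phi_j\|_1=o(\mu_j).
\]
So $\psi$ is orthogonal to all spherical harmonics. Hence $\psi=0$, contradicting \eqref{eq:psi}.
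\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Both sides of \eqref{eq:main} scale like the square of a length, so we may assume that $P(\Om)=n|\Om|$. Put the barycenter at the origin and let $1+\phi$ be the radial function. Take $\eta_0\le\frac12$ from Proposition \ref{prop:local} with $p=\infty$ and $\Lambda=66$.

The barycenter is continuous under Hausdorff convergence of convex bodies. So Theorem \ref{thm:qualitative} provides $\delta_n>0$ such that $\cE(u)\le\delta_n$ implies $\|\phi\|_\infty\le\eta_0$. In that case \eqref{eq:local} and \eqref{eq:v-data} give $\|\phi\|_\infty\le C\cE(u)$. Since
\[
R_\Om-r_\Om\le2\|\phi\|_\infty,\qquad d_H(\Om,B)\le\|\phi\|_\infty,
\]
we obtain \eqref{eq:main-normalized}, and also \eqref{eq:main} because $r_\Om\le1$. If instead $\cE(u)>\delta_n$, then $\cE(u)\ge\delta_nr_\Om^2$, and \eqref{eq:main} holds again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:profile}]
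Theorem \ref{thm:main} gives $\Theta_n(t)\ge c_n\min\{t,1\}$, and \eqref{eq:cap} gives $\Theta_n(t)\le t(2+t)/(2n)$. This proves the theorem for $t$ in any bounded interval.

Let $n\ge3$, and use Proposition \ref{prop:bevel} with cross-section $K_1^{n-1}$. The circumradius of $\Om_L$ is continuous in $L$ and tends to infinity, so it takes all large values. Hence $\Theta_n$ is bounded.

Let $n=2$. For $a\ge1$, the rectangle $(-a,a)\times(-1,1)$ has Neumann torsion function $-(x_1^2+ax_2^2)/(2a+2)$, whose oscillation is at most $a/2$. So $\Theta_2(t)\le t$ for $t\ge1$.

For the lower bound we use \cite[Lemma 3.1]{LXY26}. After scaling, it states that there are $a_0,c_0>0$ such that every planar convex domain with $|\Om|\le a_0(\diam\Om)^2$ satisfies $O(\Om)\ge c_0|\Om|$. If $r_\Om=1$, then \eqref{eq:inradius} gives $\diam\Om\le|\Om|\le\pi\diam\Om$. So the lemma applies when $t$ is large, and it yields $O(\Om)\ge c_0\diam\Om\ge c_0t$.
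\end{proof}

\begin{remark}
The planar case of Theorem \ref{thm:profile} is \eqref{eq:global}, and it contains \eqref{eq:planar}. Indeed, if $|\Om|=\pi$, then $r_\Om\le1\le R_\Om$ and, by \eqref{eq:inradius}, $r_\Om R_\Om\ge\frac12$. So $R_\Om\ge2r_\Om$ would force $O(\Om)\ge c_2/4$. Otherwise $r_\Om\ge\frac12$ and $R_\Om-r_\Om\le CO(\Om)$. Finally, $d_H(\Om,B_1(z))\le2(R_\Om-r_\Om)$ for an incenter $z$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
Suppose that the estimate fails along a sequence $\Om_j$ in the given class, with constants tending to infinity. The gaps $\rho_e-\rho_i$ can always be taken at most $d_0$, so $O(\Om_j)\to0$. Put the barycenters at the origin.

The sphere conditions provide boundary charts of uniform size with uniform $C^{1,1}$ bounds. By the Arzel\`a--Ascoli theorem, a subsequence of $\partial\Om_j$ converges in $C^1$ to the boundary of a $C^{1,1}$ domain $\Om$. For large $j$, $\partial\Om_j$ is the normal graph over $\partial\Om$ of a uniformly Lipschitz function tending to zero. So there are maps $\Phi_j$ as in the proof of Theorem \ref{thm:instability}(ii). In particular $\Om$ is connected, and Lemma \ref{lem:continuity} applies with $\theta=1$. Hence $O(\Om)=0$, and $\Om$ is a ball by \cite{FZ}. Its center is the origin, and its radius is $\lim n|\Om_j|/P(\Om_j)$.

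Rescale so that $P(\Om_j)=n|\Om_j|$; the scaling factors converge to a positive limit. For large $j$ the domain $\Om_j$ then has a radial function $1+\phi_j$ with $\phi_j\to0$ in $C^1(S)$. The curvatures are uniformly bounded, so the second derivatives of $\phi_j$ are too. Proposition \ref{prop:local}, with $p=\infty$ and $v=-nu_{\Om_j}$, gives $\|\phi_j\|_\infty\le CO(\Om_j)$. The balls of radii $1\pm\|\phi_j\|_\infty$ now contradict the choice of $\Om_j$.
\end{proof}

\section{Averaged boundary deficits}

\begin{proof}[Proof of Theorem \ref{thm:average}]
We first claim that $\|\phi_j\|_\infty\to0$ for any sequence $\Om_j$ satisfying the hypotheses with $A_1(\Om_j)\to0$. Since $r_{\Om_j}\ge1/n$ and $R_{\Om_j}\le M$, a subsequence converges to a convex domain $\Om$ with barycenter at the origin and $P(\Om)=n|\Om|$. The radial functions $\varrho_j$ are uniformly Lipschitz and converge uniformly to the radial function $\varrho$ of $\Om$. So Lemma \ref{lem:continuity} applies, with
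\[
\Phi_j(x)=\frac{\varrho_j(x/|x|)}{\varrho(x/|x|)}\,x,\qquad\theta=1 .
\]
It shows that $u_\Om$ is constant on $\partial\Om$. By \cite{FZ}, $\Om=B$, and the claim follows.

Take $\eta_0\le\frac12$ from Proposition \ref{prop:local}, with the given $p$ and $\Lambda=66$. Since $A_1\le A_p$, the claim provides $\delta=\delta(n,p,M)>0$ such that $A_p(\Om)\le\delta$ implies $\|\phi\|_\infty\le\eta_0$. If $A_p(\Om)>\delta$, then \eqref{eq:average} is trivial, because its left-hand sides are bounded in terms of $n$ and $M$.

Suppose that $\eta:=\|\phi\|_\infty\le\eta_0$. Proposition \ref{prop:local}, with $v=-nu_\Om$ and $\gamma=0$, shows that $\|\phi\|_p$ and $A_p(\Om)$ are comparable. This gives the first inequality in \eqref{eq:average} and its converse. By Lemma \ref{lem:interpolation}, $|\nabla\phi|\le C\sqrt\eta$. So $|\phi|\ge\eta/2$ on a geodesic ball of radius $c\sqrt\eta$, and
\[
\eta^{1+\frac{n-1}{2p}}\le C\|\phi\|_p\le CA_p(\Om).
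\]
As $R_\Om-r_\Om\le2\eta$, the second inequality in \eqref{eq:average} follows.

To see that the exponent is optimal, take $\Om=K_t^n$ with $t$ small. By \eqref{eq:cap}, $u_\Om$ is constant on $\partial\Om$ outside two cones of area at most $Ct^{(n-1)/2}$, on which it differs from that constant by at most $Ct$. Hence $A_p(\Om)\le Ct^{1+(n-1)/(2p)}$, while $R_\Om-r_\Om=t$.

Finally, let $n\ge3$. In Proposition \ref{prop:bevel} let $t\to0$, choose $L=L(t)$ sufficiently large, and dilate by the factor $(n-1)/n$. By \eqref{eq:bevel-average}, this produces convex domains with $P(\Om)=n|\Om|$, $A_p(\Om)\to0$ and $R_\Om\to\infty$. So the bound on $R_\Om$ cannot be dropped.
\end{proof}

\end{document}
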